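\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{Theo}{Theorem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}
\title{The irrationality of series over consecutive primes and almost primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC-Index: 11J72, 11N05, 11N36\\[3mm]

Let $p_n$ be the $n$-th prime. P. Erd\H os \cite{E58} asked whether
$\sum p_n/2^n$ is irrational; see also \cite{EG} and
\cite[Problem~251]{Bloom}. In this note we study such series by using a
multidimensional sieve to place long runs of consecutive terms into
prescribed blocks. This answers the question for almost primes. For the
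primes it covers all large bases, provided that a weak form of Cram\'er's
conjecture holds. We do not decide the original series of Erd\H os.

Our first result is unconditional and includes the base 2.
\begin{Theo}
Let $k\geq3$ and $b\geq2$ be integers, and let $c_1<c_2<\dots$ be the
integers greater than $1$ which have at most $k$ prime factors, counted
with multiplicity. Then $\sum_{n\geq1}c_n/b^n$ is irrational.
\end{Theo}
For the primes we show, again unconditionally, that a rational value would
force a great number of very long gaps.
\begin{Theo}
There are absolute constants $b_0$ and $\kappa>0$ with the following
property. If $b\geq b_0$ is an integer and $\sum_{n\geq1}p_n/b^n$ is
rational, then for all large $x$ at least $xe^{-\sqrt{\log x}}$ primes
$p_n\leq x$ satisfy
\[
p_{n+1}-p_n>(\log x)^{\kappa\log b}.
\]
\end{Theo}
Consider the hypothesis that, for some $A\geq1$ and all large $x$,
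\begin{equation}
\tag{C}
\#\{p_n\leq x:\ p_{n+1}-p_n>\log^Ax\}<xe^{-\sqrt{\log x}}.
\end{equation}
Cram\'er's conjecture $p_{n+1}-p_n\ll\log^2p_n$ implies (C) with $A=3$,
the set on the left being empty. By Theorem~2, (C) implies that
$\sum p_n/b^n$ is irrational for every $b\geq\max(b_0,e^{A/\kappa})$.
Conditional approaches which also reach the base 2 have been proposed in
connection with \cite{Bloom}. They assume a uniform Hardy--Littlewood
conjecture, whereas we make no assumption on prime tuples.

Erd\H os met his question while studying the series
\[
S=\sum_{n\geq1}\frac{p_n}{q_1q_2\cdots q_n},\qquad 2\leq q_1\leq q_2\leq\cdots,
\]
with integers $q_n$. If $q_n=tp_n+1$ for an integer $t\geq1$ and all large
$n$, then $S$ telescopes and is rational. He proved in \cite{E58} that
this is the only rational case when $q_n\gg n/\log^Cn$ for some $C$, and
he left open whether a growth condition is needed. Erd\H os and Straus
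\cite[Theorem~3.1]{ES} showed that $S$ is irrational if $p_n=o(q_n^2)$ and
$\liminf q_n/p_n=0$. Han\v cl and Tijdeman \cite{HT} treated sequences with
$q_n/\log n\to\infty$. Under (C) we can allow arbitrarily slow growth.
\begin{Theo}
Assume {\rm(C)}, and let $(q_n)$ be non-decreasing and unbounded. Then $S$
is rational if and only if there is an integer $t\geq1$ such that
$q_n=tp_n+1$ for all large $n$.
\end{Theo}
A bounded sequence $(q_n)$ is ultimately constant. Hence, under (C), the
problem on monotone denominators is settled except for finitely many
constant values.

Differencing the tails until only consecutive gaps remain, and refuting
the resulting relation by a sieve, is the technique used by Schlage-Puchta
\cite{SP} for the series $\sum p_n^k/n!$. There a bounded number of gaps
matters, while in a fixed base about $\log\log x$ of them matter at once.
We control them by a block of divisible terms followed by a block of small
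terms, in the spirit of Erd\H os's work \cite{E48} on Lambert series. The
sieve is that of Maynard and Tao \cite{M1}, in the uniform range of
\cite{M2}. We set it up anew because we need second moments. The use of
second moments to fill two blocks is due to Banks, Freiberg and Maynard
\cite{BFM}, and the removal of intermediate terms by congruences is taken
from \cite{BFT}. For the additional gain with products of several primes
compare \cite{LPS}. The variance argument in the proof of Theorem~1
follows the treatment of almost primes in short intervals in \cite{Fr} and
\cite{Mat}.

We quote three standard results. For the first see the proof of
\cite[Theorem~3.2]{M2}, for the second \cite{Iw} or
\cite[Chapters 11, 12]{FI}, and for the third \cite[Chapter~6]{FI}.
\begin{lem}[Bombieri--Vinogradov]
\label{BV}
There is an absolute $\kappa_0>0$ such that for each large $x$ there is a
number $B$, equal to $1$ or to a prime, with
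\[
\sum_{\substack{q\leq x^{1/3}\\(q,B)=1}}\Delta(q)\ll xe^{-\kappa_0\sqrt{\log x}},
\]
where
\[
\Delta(q)=\max_{(\alpha,q)=1}\Big|\pi(2x;q,\alpha)-\pi(x;q,\alpha)
-\frac{\pi(2x)-\pi(x)}{\varphi(q)}\Big|.
\]
\end{lem}
\begin{lem}[Linear sieve]
\label{LS}
Let $1\leq z'<z$, $1\leq s\leq4$, and $\Pi=\prod_{z'<p\leq z}(1-1/p)$.
There are weights $|\lambda_d^\pm|\leq1$, supported on squarefree
$d\leq z^s$ with all prime factors in $(z',z]$, such that
$\sum_{d\mid m}\lambda^+_d$ majorizes and $\sum_{d\mid m}\lambda^-_d$
minorizes the indicator function of the integers $m$ without prime factors
in $(z',z]$. As $z\to\infty$ we have uniformly
\begin{align*}
\Pi\leq\sum_d\frac{\lambda_d^+}{d}&\leq\Big(\frac{2e^\gamma}{s}+o(1)\Big)\Pi
&&(1\leq s\leq3),\\
\Pi\geq\sum_d\frac{\lambda_d^-}{d}&\geq
\Big(\frac{2e^\gamma\log(s-1)}{s}-o(1)\Big)\Pi&&(2\leq s\leq4).
\end{align*}
\end{lem}
\begin{lem}[Fundamental lemma]
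\label{FL}
Let $P$ be a product of distinct odd primes $p\leq z$, and for each
$p\mid P$ mark $t_p\leq2$ residue classes modulo $p$. Let $(a_n)$ be a
finite non-negative sequence. For $d\mid P$ write the sum of $a_n$ over
those $n$ which are marked modulo all $p\mid d$ as
$X\prod_{p\mid d}(t_p/p)+E_d$. Then, for $s\geq1$, the sum of $a_n$ over
those $n$ which are marked modulo no $p\mid P$ equals
\[
X\big(1+O(e^{-s})\big)\prod_{p\mid P}\Big(1-\frac{t_p}p\Big)
+O\Big(\sum_{d\mid P,\ d\leq z^s}|E_d|\Big).
\]
\end{lem}

From now on $x$ is large, and $J$ is an absolute constant which will be
fixed in Lemma~\ref{blocks}. Implied constants are absolute and do not
depend on $J$. The meaning of ``large'' and of $o(1)$ may depend on $J$
and on the series considered. Let $K$ be the largest multiple of $J$ with
\[
L:=K^{6J+2}\leq(\log x)^{1/10}.
\]
To a base $b$ we attach a set $\Hh\subset[-L,0)$ of $K$ integers, divided
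into blocks $\Hh_1,\dots,\Hh_J$ of equal size.

If $b\leq K^3$, let $Q=b^s$ be the least power of $b$ with $Q\geq K^3$, so
that $Q\leq K^6$. Let $\Hh_i$ consist of the numbers $-Q^i\ell$, where
$\ell$ runs over the first $K/J$ primes exceeding $K$. These primes are at
most $K^2$, so the blocks lie in disjoint intervals, with $\Hh_i$ to the
left of $\Hh_{i-1}$.

If $b>K^3$, let $\Hh$ consist of the negatives of the first $K$ primes
exceeding $K$, divided into blocks in any way. This set is the same for
all such $b$.

In both cases $\Hh$ misses a residue class modulo every prime $p$. For
$p>K$ this is clear. For $p\leq K$ it misses the class $0$, unless we are
in the first case and $p\mid b$, when it misses the class $1$.

Let $\Cc=\{c_1<c_2<\dots\}$ be a set of positive integers containing all
primes, and put
\[
\delta_m=c_{m+1}-c_m,\qquad T_m=\sum_{j\geq1}\frac{\delta_{m+j}}{b^j}.
\]
If $\sum c_n/b^n$ is rational with denominator $v$, then
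$v\sum_{j\geq1}c_{m+j}b^{-j}$ is an integer for each $m$. Subtracting two
consecutive such expressions, we see that $vT_m$ is an integer. The next
lemma describes a configuration which prevents this. We write $\|\cdot\|$
for the distance to the nearest integer.
\begin{lem}
\label{config}
Let $2\leq b\leq x$, let $n\in(x,2x]$ and $M\geq2$ be integers, and let
$Y\geq L$ satisfy $Y^2\leq b^M$. Suppose that
\begin{itemize}
\item[(a)] all elements of $\Cc$ in $[n-L,n)$ belong to $n+\Hh$;
\item[(b)] two of the sets $n+\Hh_i$ contain at least $M$ elements of
$\Cc$ each;
\item[(c)] the interval $(n,n+Y]$ contains at least $\log^2x$ elements of
$\Cc$.
\end{itemize}
Then there is an index $m$ with $c_{m+1}\in[n-L,n)$ and
$x^{-2}\leq\|T_m\|\leq2/K$. In particular, $\|vT_m\|\geq x^{-2}$ for all
integers $1\leq v\leq K/4$.
\end{lem}
\begin{proof}
Suppose that $c_{l+1}\in[n-L,n)$. By (c), the gaps $\delta_{l+j}$ with
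$1\leq j\leq\log^2x$ have sum at most $2Y$. Since $c_j\leq p_j\ll j^2$,
the remaining terms of $T_l$ contribute at most $1/b$. Thus
$T_l\leq3Y/b$. If now $c_{l+1},\dots,c_{l+M}$ all lie in $[n-u,n)$, where
$u\leq L$, we obtain
\begin{equation}
\label{Tsmall}
\frac1b\leq T_l\leq\frac ub+\frac{T_{l+M-1}}{b^{M-1}}
\leq\frac ub+\frac3Y\leq\frac ub+\frac1K.
\end{equation}
For $b>K^3$ we may take $u=K^2$, and the claim follows.

Let $b\leq K^3$, and let $i$ be the larger of the two indices in (b). Let
$c_l=n-Q^i\ell$ be the largest element of $\Cc$ in $n+\Hh_i$, and put
$u=n-c_{l+1}$. By (a) and (b) we have $1\leq u\leq Q^{i-1}K^2$ and
$c_{l+M}<n$. Hence (\ref{Tsmall}) gives $1/4\leq u-T_l\leq u$.

From $b^M\geq L\geq b^{sJ}$ we get $M\geq si$. Put $m=l-si$. By (a), the
numbers $c_{m+1},\dots,c_l$ all lie in $n+\Hh_i$. Their differences are
therefore divisible by $Q^i=b^{si}$, while $\delta_l=Q^i\ell-u$. It follows
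that
\[
T_m=\sum_{j=1}^{si-1}\frac{\delta_{m+j}}{b^j}+\frac{\delta_l+T_l}{Q^i}
\equiv-\frac{u-T_l}{Q^i}\pmod1,
\]
and $(u-T_l)/Q^i$ lies between $1/(4L)$ and $K^2/Q\leq1/K$.
\end{proof}

We now construct a probability measure on the integers $n$ under which (a)
always holds and (b) is not rare. When dealing with the primes we put
$k=1$ and take $B$ from Lemma~\ref{BV}. When dealing with Theorem~1 we put
$B=1$. Set
\begin{gather*}
w_0=(\log x)^{1/3},\quad w=(\log x)^{50},\quad R=x^{1/100},\quad
z_0=R^{1/\sqrt K},\\
V=\frac{\log x}{\log\log x},\qquad
W=\prod_{p\leq w_0,\ p\neq B}p\leq e^{2w_0}.
\end{gather*}
To each integer $h\in[-L,0)\setminus\Hh$ assign its own $k+1$ primes
$p\mid W$ with $p>L$, and require $a\equiv-h$ modulo these primes. None of
them then divides $a+h'$ for $h'\in\Hh$. Choose $a$ modulo the other prime
factors of $W$ so that $(a+h',W)=1$ for all $h'\in\Hh$. We write $\sum'$
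for a sum over $n\in(x,2x]$ with $n\equiv a\pmod W$. All these $n$ satisfy
(a) if $\Cc$ is the set of integers with at most $k$ prime factors.

Let $\mathcal P$ be the set of primes $p\neq B$ in $(w,z_0]$, and let
$\mathcal R$ be the set of squarefree integers composed of such primes.
For $w\leq t\leq z_0$ we have
\begin{equation}
\label{G}
\sum_{r\in\mathcal R,\ r\leq t}\frac1{\varphi(r)}\asymp\frac{\log t}{\log w}.
\end{equation}
The upper bound follows from Mertens' theorem. The lower bound follows
from the inequality
$\sum_{r\leq t,\,(r,q)=1}\mu^2(r)/\varphi(r)\geq(\varphi(q)/q)\log t$, see
\cite[Lemma~3.1]{HR}.

Let $I$ be the largest integer with $2^I\leq\sqrt K$, and let
$\tau=\eta/(IK)$, where $\eta\in(0,1]$ is a small absolute constant. Put
\[
g(r)=\sum_{0\leq i<I}2^{-i}\,\mathbf 1\big[r\leq R^{2^i\tau}\big],\qquad
G_j=\sum_{r\in\mathcal R}\frac{g(r)^j}{\varphi(r)}\quad(j=1,2).
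\]
The function $g$ is non-increasing and vanishes for $r>z_0$, and
$G_2\geq g(1)^2\geq1$.

For a tuple $\br=(r_h)$ of elements of $\mathcal R$, indexed by a subset
of $\Hh$, let $|\br|$, $\varphi(\br)$ and $g(\br)$ be the products of the
$r_h$, $\varphi(r_h)$ and $g(r_h)$, respectively. Call $\br$
\emph{proper} if $|\br|$ is squarefree and at most $R$. Put
$\psi_p(m)=1-p\,\mathbf 1[p\mid m]$. For a real function $y$ supported on
proper tuples define
\[
\Lambda_y(n)=\sum_{\br}\frac{y(\br)}{\varphi(\br)}
\prod_h\prod_{p\mid r_h}\psi_p(n+h),\qquad
N(y)=\sum_{\br}\frac{y(\br)^2}{\varphi(\br)}.
\]
For $\Ss\subset\Hh$ with $|\Ss|\leq2$, and $\br$ indexed by
$\Hh\setminus\Ss$, put
\[
y_\Ss(\br)=g(\br)\,G_1^{-|\Ss|}
\sum_{\substack{\ff\in\mathcal R^\Ss\\(\br,\ff)\text{ proper}}}
\frac{g(\ff)}{\varphi(\ff)}.
\]
Thus $0\leq y_\Ss\leq g$, and $y_\emptyset$ is the restriction of $g$ to
proper tuples. We abbreviate $\Lambda_\Ss=\Lambda_{y_\Ss}$ and
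$N_\Ss=N(y_\Ss)$. If no $n+h$ with $h\in\Ss$ has a prime factor in
$\mathcal P$, then
\begin{equation}
\label{collapse}
\Lambda_\emptyset(n)=G_1^{|\Ss|}\Lambda_\Ss(n).
\end{equation}
\begin{lem}
\label{norms}
For a suitable $\eta$ we have $G_1^2/G_2\asymp VK^{-1}\log K$ and
\[
\tfrac14G_2^{K-|\Ss|}\leq N_\Ss\leq G_2^{K-|\Ss|}.
\]
\end{lem}
\begin{proof}
We have $g(r)^2\asymp\sum_{i<I}4^{-i}\mathbf 1[r\leq R^{2^i\tau}]$. Hence
(\ref{G}) gives, with constants independent of $\eta$,
\[
G_1\asymp I\tau V,\qquad G_2\asymp\tau V,\qquad
\sum_{r\in\mathcal R}\frac{g(r)^2\log r}{\varphi(r)}\ll I\tau^2V\log R.
\]
Choose the coordinates of $\br$ independently, taking the value $r$ with
probability $g(r)^2/(G_2\varphi(r))$. The mean of $\log|\br|$ is
$O(KI\tau\log R)=O(\eta\log R)$. We fix $\eta$ so that this mean is at
most $\frac14\log R$. Then $G_1^2/G_2\asymp I^2\tau V$ gives the first
claim, and $|\br|\leq R^{1/2}$ with probability at least $1/2$.

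Since $g$ is non-increasing, a prime $p$ divides a given coordinate with
probability at most $1/(p-1)$. So $|\br|$ is squarefree with probability
$1-O(K^2/w)$. Now let $|\br|\leq R^{1/2}$ be squarefree. As
$z_0^2\leq R^{1/2}$, the ratio $y_\Ss(\br)/g(\br)$ is the probability that
$|\Ss|$ independent integers with law $g(f)/(G_1\varphi(f))$ are coprime
to each other and to $|\br|$. By the same monotonicity this is
$1-O(w^{-1}\log x)$. The lower bound for $N_\Ss$ follows, and the upper
bound follows from $y_\Ss\leq g$.
\end{proof}
\begin{lem}
\label{mean}
{\rm(i)} Let $d\leq x^{0.95}$ be coprime to $W$. Suppose that no prime
$p>w$ dividing $d$ divides one of the numbers $\alpha+h$,
$h\in\Hh\setminus\Ss$. Then
\[
\psum_{n\equiv\alpha\ (d)}\Lambda_\Ss(n)^2
=\frac{xN_\Ss}{Wd}\big(1+O(\log^{-20}x)\big).
\]
{\rm(ii)} If $\Ss=\{h_0\}$ and $B$ is as in Lemma~\ref{BV}, then
\[
\psum_{n+h_0\text{ prime}}\Lambda_\Ss(n)^2\sim\frac{xN_\Ss}{\varphi(W)\log x}.
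\]
{\rm(iii)} We have
$\sum_{x<n\leq2x}\Lambda_\emptyset(n)^4\leq x(\log x)^{O(K)}$.
\end{lem}
\begin{proof}
We first average over a model. Let the residues of $n$ modulo the primes
of $\mathcal P$ be independent. Suppose that each is uniformly distributed
either on all classes, or on all classes except $-h_0$, where
$h_0\in\Ss$. We claim that every $y$ supported on proper tuples indexed by
$\Hh\setminus\Ss$ satisfies
\begin{equation}
\label{model}
\text{mean of }\Lambda_y^2=N(y)\big(1+O(\log^{-24}x)\big).
\end{equation}
Put $e_h=\psi_p(n+h)/\sqrt{p-1}$. Since $p>L$, the classes $-h$ are
distinct modulo $p$. A direct computation shows that, for both
distributions, $e_h$ has mean $O(p^{-3/2})$ and $e_he_{h'}$ has mean
$\mathbf 1[h=h']+O(1/p)$.

The left side of (\ref{model}) is a quadratic form in the variables
$y(\br)/\sqrt{\varphi(\br)}$. Its entries are products over $p$ of the
means just computed. The diagonal entries are $1+O(w^{-1}\log x)$, and the
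absolute values of the entries in row $\br$ have sum at most
\[
\prod_{p\in\mathcal P}\big(1+O(Kp^{-3/2})\big)
\prod_{p\,\mid\,|\br|}\big(1+O(K/p)\big)=1+O(\log^{-24}x).
\]
So the off-diagonal entries of each row have absolute sum
$O(\log^{-24}x)$, and (\ref{model}) follows.

Multiplying out, we can write $\Lambda_\Ss(n)$ as a sum over proper tuples
$\bd$ of terms $\xi_\bd\prod_h\mathbf 1[d_h\mid n+h]$, where
\[
|\xi_\bd|\leq\frac{|\bd|}{\varphi(\bd)}G_1^K\leq(\log x)^{O(K)}.
\]
In the $j$-th power of this sum, each term which does not vanish
identically restricts $n$ to one class modulo a squarefree $q\leq R^j$,
and each $q$ arises at most $(2^jK)^{\omega(q)}$ times. Here $\omega(q)$
is the number of prime factors of $q$. Taking $j=4$ gives (iii).

For (i), we take $j=2$ and count the integers in each class with error
$O(1)$. The total error is $R^2(\log x)^{O(K)}$, which is negligible. The
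main term is $x/(Wd)$ times the mean of $\Lambda_\Ss^2$ in the uniform
model, conditioned on $n\equiv\alpha$ modulo the primes of $\mathcal P$
which divide $d$. For these primes all the factors $\psi_p(n+h)$ equal
$1$. Hence $\Lambda_\Ss=\Lambda_{\tilde y}$, where $\tilde y$ is supported
on tuples coprime to $d$ and is given there by
\[
\tilde y(\br)=\sum_{|\ff|\,\mid\,d}\frac{y_\Ss(\br\ff)}{\varphi(\ff)}
=y_\Ss(\br)+O\big(g(\br)Kw^{-1}\log x\big).
\]
In this formula $\br\ff$ is the coordinatewise product, and we used
$y_\Ss(\br\ff)\leq g(\br)$. The tuples not coprime to $d$ contribute
$O(G_2^{K-|\Ss|}Kw^{-1}\log x)$ to $N_\Ss$. By Lemma~\ref{norms} we get
$N(\tilde y)=N_\Ss(1+O(Kw^{-1}\log x))$, and (\ref{model}) gives (i).

In (ii), each term restricts $n+h_0$ to a reduced class modulo $qW$, where
$qW\leq x^{1/3}$ and $(qW,B)=1$. The main terms add up to
$(\pi(2x)-\pi(x))/\varphi(W)$ times the mean of $\Lambda_\Ss^2$ in the
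model which omits the class $-h_0$. The error is at most
\[
(\log x)^{O(K)}\sum_{q\in\mathcal R,\ q\leq R^2}(4K)^{\omega(q)}
\big(\Delta(qW)+L\big)
\leq x(\log x)^{O(K^2)}e^{-\frac12\kappa_0\sqrt{\log x}},
\]
by Cauchy--Schwarz, the trivial bound $\Delta(qW)\ll x/\varphi(q)$, and
Lemma~\ref{BV}. This is $o(x/(W\log x))$, so (ii) follows from
(\ref{model}).
\end{proof}
Let $\chi$ be the indicator function of the integers without prime factors
in $(w_0,w]$, and put $\rho=\prod_{w_0<p\leq w}(1-1/p)$, so that
$\rho\asymp1$. For a divisor sum $\nu(m)=\sum_{d\mid m}\nu_d$ put
$\bar\nu=\sum_d\nu_d/d$.
\begin{lem}
\label{corr}
Let $t\in\{1,2\}$, and let $h_1,\dots,h_t$ be distinct integers outside
$\Hh\setminus\Ss$ with $|h_i|\leq\log^7x$. Suppose that
$|\nu_d|\leq\log x$ and $\bar\nu\geq1/\log x$, and that $\nu_d$ is
supported on integers $d\leq x^{0.92/t}$ whose prime factors all exceed
$w$. Then, uniformly,
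\[
\psum\Lambda_\Ss(n)^2\prod_{i\leq t}\chi(n+h_i)\nu(n+h_i)
\sim\frac{xN_\Ss}{W}(\rho\bar\nu)^t.
\]
\end{lem}
\begin{proof}
We treat $t=2$, the other case being the same with one variable fewer. The
conditions $d_i\mid n+h_i$ are incompatible unless $(d_1,d_2)=1$. If
$(d_1,d_2)=1$, they define a class to which Lemma~\ref{mean}(i) applies.
This remains true after adding a congruence to a modulus at most
$x^{0.02}$ composed of primes in $(w_0,w]$.

We apply Lemma~\ref{FL} with $z=w$ and $z^s=x^{0.02}$, marking the classes
$-h_1$ and $-h_2$ modulo the primes in $(w_0,w]$. Since
$\prod_{w_0<p\leq w}(1+2/p)\ll1$, we obtain
\[
\psum_{\substack{d_1\mid n+h_1\\d_2\mid n+h_2}}
\Lambda_\Ss(n)^2\chi(n+h_1)\chi(n+h_2)
=\frac{xN_\Ss}{Wd_1d_2}\big(\rho'+O(\log^{-20}x)\big),
\]
where $\rho'=\prod_{w_0<p\leq w}(1-t_p/p)$ does not depend on $d_1,d_2$.
As $h_1-h_2$ has $O(1)$ prime factors above $w_0$, we have
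$\rho'\sim\rho^2$. Now multiply by $\nu_{d_1}\nu_{d_2}$ and sum. The claim
follows because $\sum|\nu_d|/d\ll\log^2x$ and
\[
\sum_{(d_1,d_2)=1}\frac{\nu_{d_1}\nu_{d_2}}{d_1d_2}
=\bar\nu^2+O(w^{-1}\log^4x).\qedhere
\]
\end{proof}
Choose $n\in(x,2x]$ with $n\equiv a\pmod W$ at random, with probability
proportional to $\Lambda_\emptyset(n)^2$. We write $\Pp$ and $\E$ for this
measure and its expectation. By Lemma~\ref{mean}(i), the total weight is
$\sim xN_\emptyset/W\gg x/W$. Hence Cauchy--Schwarz and
Lemma~\ref{mean}(iii) give, for every set $\mathcal G$ of integers,
\begin{equation}
\label{count}
|\mathcal G|\geq\Pp(\mathcal G)^2\,xe^{-5w_0}.
\end{equation}
Let $\A_1$ be the set of primes. Let $\A_3$ be the set of products $pm$,
where $z_0<p\leq R$ is prime and $m$ has no prime factor up to $x^{0.34}$.
An element of $\A_3$ below $2x$ has at most three prime factors.
\begin{lem}
\label{blocks}
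There are absolute constants $J$ and $\kappa_1>0$ such that the following
holds. Either let $B$ be as in Lemma~\ref{BV}, $\A=\A_1$ and
$M=\lceil\kappa_1\log\log x\rceil$, or let $B=1$, $\A=\A_3$ and
$M=\lceil\kappa_1(\log\log x)^2\rceil$. Then, with probability at least
$2/J$, two of the sets $n+\Hh_i$ contain at least $M$ elements of $\A$
each.
\end{lem}
\begin{proof}
Put $\theta=K^{-1}\log K$ in the first case and $\theta=K^{-1}\log^2K$ in
the second. We claim that for distinct $h,h'\in\Hh$ we have
\begin{equation}
\label{moments}
\Pp(n+h\in\A)\asymp\theta,\qquad\Pp(n+h\in\A,\ n+h'\in\A)\ll\theta^2.
\end{equation}
Elements of $\A$ in $(x/2,2x]$ have no prime factor up to $z_0$. So
(\ref{collapse}) and Lemma~\ref{norms} give
\[
\Pp(n+\Ss\subset\A)\asymp\Big(\frac{V\log K}K\Big)^{|\Ss|}\Sigma_\Ss,
\qquad
\Sigma_\Ss=\frac W{xN_\Ss}\psum_{n+\Ss\subset\A}\Lambda_\Ss(n)^2.
\]
Let $\lambda^+_d$ be the weights of Lemma~\ref{LS} with
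$(z',z,s)=(w,x^{1/10},2)$. Then $\sum\lambda_d^+/d\asymp1/V$.

In the first case, Lemma~\ref{mean}(ii) gives
$\Sigma_{\{h\}}\sim W/(\varphi(W)\log x)\asymp1/V$. The primes in
$(x/2,2x]$ are majorized by $\chi(m)\sum_{d\mid m}\lambda^+_d$, so
Lemma~\ref{corr} gives $\Sigma_{\{h,h'\}}\ll V^{-2}$.

In the second case, we also take $\lambda_d^-$ with
$(z',z,s)=(w,x^{0.34},5/2)$, and put
\[
\nu^\pm(m)=\sum_{\substack{z_0<p\leq R\\p\mid m}}\ \sum_{d\mid m/p}\lambda_d^\pm.
\]
For $(m,W)=1$ we have
$\chi(m)\nu^-(m)\leq\mathbf 1[m\in\A_3]\leq\chi(m)\nu^+(m)$. Since
$\sum_{z_0<p\leq R}1/p\sim\frac12\log K$, both means $\bar\nu^\pm$ are
$\asymp V^{-1}\log K$. The coefficients of $\nu^-$ are supported below
$x^{0.86}$, and those of $\nu^+$ below $x^{0.21}$. Lemma~\ref{corr}
therefore gives $\Sigma_{\{h\}}\asymp V^{-1}\log K$ and
$\Sigma_{\{h,h'\}}\ll V^{-2}\log^2K$. This proves (\ref{moments}).

Let $X_i$ be the number of elements of $\A$ in $n+\Hh_i$. Since
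$\theta K/J\to\infty$, it follows from (\ref{moments}) that
$\E X_i\asymp\theta K/J$ and $\E X_i^2\ll(\E X_i)^2$. By the
Paley--Zygmund inequality, $\Pp(X_i\geq\frac12\E X_i)\geq\beta$ for an
absolute constant $\beta>0$ which does not depend on $J$. We now fix
$J=\lceil3/\beta\rceil$. The number $F$ of indices $i$ with
$X_i\geq\frac12\E X_i$ satisfies
\[
3\leq\E F\leq1+J\,\Pp(F\geq2),
\]
so $\Pp(F\geq2)\geq2/J$. With $J$ fixed, $\log K$ has the order of
$\log\log x$. Hence $\frac12\E X_i\geq M$ if $\kappa_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem 1.]
Take $B=1$, and let $\Cc$ be the sequence in the theorem. We show that
condition (c) of Lemma~\ref{config} holds for $Y=\log^7x$ with probability
$1-o(1)$. For this we use Kuhn's weights.

Put $z=x^{0.115}$. In Lemma~\ref{LS} with $z'=w$, let $\lambda_d^-$ have
level $z^4=x^{0.46}$. For each prime $p\in(z,x^{0.335}]$, let
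$\lambda^+_{d,p}$ have level $x^{0.46}/p$, which lies between $z$ and
$z^3$. Define
\[
\nu(m)=\sum_{d\mid m}\lambda_d^-
-\frac12\sum_{z<p\leq x^{0.335}}\ \sum_{pd\mid m}\lambda_{d,p}^+.
\]
The coefficients of $\nu$ are bounded by $1$ and supported on
$d\leq x^{0.46}$, and $\nu(m)\leq1$ for all $m$. By Lemma~\ref{LS} and
partial summation,
\begin{align*}
\bar\nu&\geq2e^\gamma\Pi\Big(\frac{\log3}4
-\frac12\int_{0.115}^{0.335}\frac{0.115\,dt}{t(0.46-t)}-o(1)\Big)\\
&=\frac{e^\gamma\Pi}4\big(\log9-\log8.04-o(1)\big)\gg\frac1V.
\end{align*}
Suppose that $m\leq3x$, $(m,W)=1$ and $\chi(m)\nu(m)>0$. Then $m$ has no
prime divisor up to $z$, at most one distinct prime divisor up to
$x^{0.335}$, and at most two larger prime factors. Thus $m\in\Cc$, unless
$p^2\mid m$ for some $p>z$.

Let $\mathcal N$ be the set of integers $1\leq h\leq Y$ with $(a+h,W)=1$.
Lemma~\ref{LS} with $(z',z,s)=(1,w_0,3)$ gives
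$|\mathcal N|\gg Y/\log\log x$. Put
\[
Z(n)=\sum_{h\in\mathcal N}\chi(n+h)\nu(n+h).
\]
By Lemma~\ref{corr} with $\Ss=\emptyset$, we have
$\E Z\sim|\mathcal N|\rho\bar\nu\gg\log^6x$. By the same lemma, the
off-diagonal terms of $\E Z^2$ add up to $(1+o(1))(\E Z)^2$. By
Lemma~\ref{mean}(i), the diagonal terms contribute
\[
\ll Y\sum_{d_1,d_2\leq x}\frac1{\operatorname{lcm}(d_1,d_2)}\ll\log^{10}x
=o\big((\E Z)^2\big).
\]
Chebyshev's inequality shows that $Z\geq\log^2x$ with probability
$1-o(1)$. Only $O(xY/z)$ integers $n\leq2x$ satisfy $p^2\mid n+h$ for some
$p>z$ and $1\leq h\leq Y$, and by (\ref{count}) these have probability
$o(1)$. Hence (c) holds with probability $1-o(1)$.

By Lemma~\ref{blocks} there is therefore an $n$ satisfying (a), (b) and
(c) with $M=\lceil\kappa_1(\log\log x)^2\rceil$. For large $x$ we have
$b^M\geq2^M\geq Y^2$. If the series were rational with denominator $v$, we
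could take $x$ so large that $K\geq4v$. Lemma~\ref{config} would then give
an $m$ for which $vT_m$ is not an integer, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2.]
Let $\Cc$ be the set of primes and $M=\lceil\kappa_1\log\log x\rceil$. By
Lemma~\ref{blocks} and (\ref{count}), the set $\mathcal G$ of
$n\in(x,2x]$ satisfying (a) and (b) has
\begin{equation}
\label{Gsize}
|\mathcal G|\geq xe^{-6w_0}.
\end{equation}
Let $Y\geq L$, and suppose that $n\in\mathcal G$ fails (c). Since there is
a prime in $[n-L,n)$, some gap between consecutive primes of length at
least $Y/(2\log^2x)$ begins in $[n-L,n+Y]$. A given gap arises in this way
from at most $3Y$ values of $n$.

Put $\kappa=\kappa_1/4$ and $b_0=e^{3/\kappa}$, and for $b\geq b_0$ take
$Y=(\log x)^{2\kappa\log b}$. Then $Y\geq\log^6x$ and $Y^2\leq b^M$. If
the series is rational and $x$ is large, then by Lemma~\ref{config} every
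$n\in\mathcal G$ fails (c). So at least
\[
\frac{xe^{-6w_0}}{3Y}\geq3xe^{-\sqrt{\log3x}}
\]
primes below $3x$ are followed by a gap of length at least
$Y/(2\log^2x)$, which exceeds $(\log3x)^{\kappa\log b}$. Replacing $3x$ by
$x$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem 3.]
We have already noted that $S$ is rational if $q_n=tp_n+1$ for all large
$n$. Suppose conversely that $S$ is rational with denominator $v$. Then
\[
U_m=\sum_{j\geq1}\frac{p_{m+j}}{q_{m+1}\cdots q_{m+j}}
\]
lies in $v^{-1}\mathbb Z$ for all $m$. If $q_j>j^{2/3}$ for all large $j$,
then $p_j=o(q_j^2)$. The theorem of Erd\H os and Straus then gives
$\liminf q_j/p_j>0$, and the theorem of Erd\H os gives the conclusion.
Otherwise there are arbitrarily large $X$ such that $q_j\leq X^{2/3}$
whenever $p_j\leq X$. We show that this is impossible.

Regard $q_j$ as a function of $p_j$. There are $\gg\log X$ disjoint
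intervals $[x/2,4x]$ inside $[X^{3/4},X]$. By monotonicity, there are at
most $(\log X)^{1/10}$ among them on which $q_j$ is non-constant and takes
a value at most $(\log X)^{1/10}$. Choose one of the others. On it,
$q_j\leq x^{8/9}$, and either $q_j$ is constant or $q_j>K^3$ throughout.
In both cases one and the same set $\Hh$ is attached to all the values of
$q_j$ on this interval. Let $\mathcal G$ be the corresponding set in
(\ref{Gsize}), and put $Y=(\log x)^{A+3}$.

By (C) and the remark following (\ref{Gsize}), at most
$9Yxe^{-\sqrt{\log3x}}$ elements of $\mathcal G$ fail (c). The value of
$q_j$ changes at most $x^{8/9}$ times, so there are at most $3Yx^{8/9}$
integers $n\in\mathcal G$ for which $q_j$ is not constant on
$[n-L,n+Y]$. By (\ref{Gsize}), some $n\in\mathcal G$ satisfies (c) and has
$q_j$ equal to a constant $b$ on $[n-L,n+Y]$.

As $(q_j)$ is unbounded, $b$ tends to infinity with $X$, and so
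$b^M\geq Y^2$ for large $X$. Lemma~\ref{config} gives an index $m$ with
$p_{m+1}\in[n-L,n)$ and $\|vT_m\|\geq x^{-2}$, where $T_m$ is formed with
the base $b$. On the other hand, (c) shows that $q_{m+j}=b$ for
$1\leq j\leq\log^2x+1$. Therefore
\[
T_m=U_{m+1}-U_m+O\big(x^32^{-\log^2x}\big).
\]
Since $v(U_{m+1}-U_m)$ is an integer, this is a contradiction for large
$X$.
\end{proof}

\end{document}
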